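\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hl}{\hat{\lambda}}
\newcommand{\hth}{\hat{\theta}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\allowdisplaybreaks

\begin{center}
{\bf \Large Bayes and empirical Bayes do merge\\[3pt] in nonparametric models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The hyperparameters of a nonparametric prior are usually either estimated by maximum marginal likelihood or given a hyperprior. The two procedures are known to attain the same rates of convergence, but this does not say that they give the same answer. We prove that they do. In Gaussian models of any dimension, for families of log-concave or spike-and-slab priors and without any smoothness or self-similarity condition on the truth, the distance between the empirical Bayes and hierarchical Bayes estimators is, up to logarithms, at most the geometric mean of their standard deviation and the parametric rate. The bound is non-asymptotic and cannot be improved. It leads to merging of posterior covariances, of predictive distributions and, for Gaussian priors, of the posteriors in the Wasserstein distance. On geometric grids of Gaussian priors we obtain merging in total variation, uniformly over the truth. We also treat density estimation with a finite family of priors, and we show that merging can fail with only two priors if no condition is put on them.
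\end{abstract}

\section{Introduction and motivation}\label{sec:intro}

Given a family of priors $\Pi(\cdot|\lambda)$, $\lambda\in\Lambda$, a Bayesian who is unsure about $\lambda$ gives it a hyperprior $H$. An empirical Bayesian plugs in the maximizer $\hl$ of the marginal likelihood (marginal MLE). The empirical Bayes (EB) procedure is often the cheaper one, and it is commonly regarded as an approximation to the hierarchical one. Petrone, Rousseau and Scricciolo (2014) asked whether this view is correct, that is, whether the two procedures \emph{merge}. They characterized weak merging through consistency and studied merging in total variation in parametric models, where it may hold or fail. Higher-order parametric results are in Rizzelli, Rousseau and Petrone (2024).

The question matters most in nonparametric models, because there the hyperparameter determines the rate of convergence. Rates for EB posteriors were obtained for Gaussian priors by Szab\'o, van der Vaart and van Zanten (2013) and Knapik et al.\ (2016), and under general conditions by Donnet et al.\ (2018) and Zhang and Gao (2020). The closest result to ours is that of Rousseau and Szab\'o (2017), who proved that EB and hierarchical posteriors contract at the same rate $\epsilon_n$, up to slowly varying factors, and left their strong merging open. All these works compare each procedure with the truth. They allow the two procedures to be as far from each other as they are from the truth.

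The classical argument for a closer agreement is a Laplace approximation in $\lambda$, see Kass and Steffey (1989) and MacKay (1999). It requires a marginal likelihood with a single sharp peak. In a nonparametric model the truth need not resemble a draw from any of the priors, and the marginal likelihood may have several modes or a flat top.

In this paper, we compare the two procedures directly, with no assumption on the shape of the marginal likelihood. Our main result (Theorem~\ref{th:main}) concerns Gaussian models with noise level $n^{-1/2}$. It gives, for the two posterior means and for every value of the true parameter,
\begin{equation}\label{eq:intro}
\E\|\hth_{\hl}-\hth_H\|^2\le C\Big(D^{3/2}\frac{\sigma_n}{\sqrt n}+\frac{D^3}{n}\Big).
\end{equation}
Here $\sigma_n^2$ is the smaller of the variances of the two estimators, and $D$ measures how thinly $H$ is spread, typically $D\asymp\log n$. The constant $C$ is universal for log-concave priors, which need not be conjugate or have independent coordinates. Thus, as soon as $n\sigma_n^2\gg D^3$, the difference between Bayes and EB is negligible compared with the sampling variability of either. In particular their risks agree \emph{including the constant}. High dimension is what makes the procedures merge: the parametric counterexamples of Petrone et al.\ (2014) have $n\sigma_n^2$ bounded.

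We then extend the comparison to covariances, predictive distributions and whole posteriors. For the rescaled Gaussian priors of Rousseau and Szab\'o (2017), with the scale on a geometric grid, we prove strong merging uniformly over the truth. We show that \eqref{eq:intro} is sharp in both $\sigma_n$ and $D$, and we prove a version for i.i.d.\ observations.

Several of our tools are borrowed. Stein's identity was applied to exponential weights by Leung and Barron (2006). The error term that it produces is related to the excess optimism of Tibshirani and Rosset (2019), and its variance is given by the second-order Stein formula of Bellec and Zhang (2021). We bound its exponential moments by a change of variables that goes back to Ramer (1974). The third-moment estimate for log-concave posteriors is of the kind used by Chen (2021) and Klartag and Lehec (2022). That fluctuating Bayes factors push posterior model probabilities to $0$ or $1$ was observed in parametric settings by Yang and Zhu (2018) and Oelrich et al.\ (2020). Finally, we do not consider the compound decision problem, in which the prior is a true frequency distribution; for recent comparisons of Bayes and EB in that setting see Favaro and Fortini (2026) and Ignatiadis and Kankanala (2026).

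\subsection{General context and notation}\label{sec:notation}

Except in Section~\ref{sec:iid}, we observe
\[
X=\theta_0+n^{-1/2}\xi,\qquad \xi\sim \mathrm N_p(0,I),
\]
where $p$ is arbitrary and may depend on $n$, as may the priors and $\theta_0$. This covers the white noise model truncated at any level, and fixed-design regression with the prediction norm. Expectation under $\theta_0$ is denoted by $\E$. The symbol $\|\cdot\|$ is the Euclidean norm of a vector, matrix or tensor, and $\|\cdot\|_\op$ is the operator norm.

We assume that $\Lambda$ is a compact metric space and that $\lambda\mapsto\Pi(\cdot|\lambda)$ is weakly continuous. Degenerate priors are allowed. For $z\in\R^p$, let
\[
F_\lambda(z):=\log\int\exp\{\sqrt n\langle z,\theta\rangle-n\|\theta\|^2/2\}\dd\Pi(\theta|\lambda).
\]
Up to a term free of $\lambda$, $F_\lambda(\sqrt nX)$ is the log marginal likelihood. The posterior $\Pi_{n,\lambda}$ for a fixed $\lambda$ has mean $\hth_\lambda$ and covariance matrix $V_\lambda$ given by
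\[
\sqrt n\,\hth_\lambda=\nabla F_\lambda(\sqrt nX),\qquad nV_\lambda=\nabla^2F_\lambda(\sqrt nX).
\]
The function $F_\lambda(z)$ and its derivatives in $z$ are continuous in $(\lambda,z)$. Let $\hl$ be any measurable maximizer of $\lambda\mapsto F_\lambda(\sqrt nX)$, so that the EB posterior is $\Pi_{n,\hl}$. The posterior of $\lambda$ under the hyperprior $H$ is denoted by $H_n$. The hierarchical posterior is $\Pi_{n,H}:=\int\Pi_{n,\lambda}\dd H_n(\lambda)$, with mean $\hth_H$. We use two measures of accuracy,
\begin{align*}
\sigma_n^2&:=\min\big\{\E\|\hth_{\hl}-\E\hth_{\hl}\|^2,\ \E\|\hth_H-\E\hth_H\|^2\big\},\\
\epsilon_n^2&:=\E\int\|\theta-\theta_0\|^2\dd(\Pi_{n,\hl}+\Pi_{n,H})(\theta).
\end{align*}
Note that $\sigma_n\le\epsilon_n$.

Section~\ref{sec:main} contains the main theorem, its consequences and examples. Section~\ref{sec:strong} deals with total variation and with counterexamples. Section~\ref{sec:iid} treats i.i.d.\ observations, and Section~\ref{sec:final} lists what remains open. The proofs are in the Appendix.

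\section{Merging of Bayes and empirical Bayes inferences}\label{sec:main}

We first describe the idea informally. The gradient, with respect to the noise $\xi$, of the log Bayes factor between $\lambda$ and $\mu$ is $\sqrt n(\hth_\lambda-\hth_\mu)$. If two priors give clearly different estimates, then their log Bayes factor is very sensitive to the noise and should seldom be close to zero. So the marginal likelihood may have distant modes, but only one of them should matter for a given sample. To make this rigorous, one has to exclude that curvature keeps the log Bayes factor near zero, and one has to deal with a continuum of values of $\lambda$ at once. The two assumptions below serve these two purposes.

\subsection{Sufficient conditions for merging}

Let $\omega(z):=1+\|z-\sqrt n\theta_0\|^2/p$ and
\[
B(\lambda,\eta):=\{\mu\in\Lambda:\ |F_\mu(z)-F_\lambda(z)|\le\eta\,\omega(z)\ \text{ for all }z\}.
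\]
\begin{itemize}
\item[$(\mathbf{A1})$] There is $K\ge1$ such that, for all $\lambda$ and all unit vectors $u$, everywhere on $\R^p$,
\[
\|\nabla^2F_\lambda\|_\op\le K,\qquad\|\partial_u\nabla^2F_\lambda\|\le K,\qquad\|\nabla^3F_\lambda\|\le K\|\nabla^2F_\lambda\|.
\]
\item[$(\mathbf{A2})$] There is $D\ge1$ such that $H(B(\lambda,\eta))\ge e^{-D}\eta^D$ for all $\lambda\in\Lambda$ and $\eta\in(0,1]$.
\end{itemize}

\noindent Assumption $(\mathbf{A1})$ concerns one prior at a time and does not involve $\theta_0$. It holds with $K=4$ for \emph{every} log-concave prior. Assumption $(\mathbf{A2})$ is a prior mass condition on $H$. For finite $\Lambda$ it holds whenever $\min_\lambda H(\lambda)\ge e^{-D}$, and for the usual continuous families it holds with $D=O(\log n)$. These facts are established in subsection~\ref{sec:examples}.

Throughout Sections~\ref{sec:main} and \ref{sec:strong} and their proofs, $C$ denotes a constant that may change from line to line and is bounded by a universal power of $2K$.

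\begin{thm}\label{th:main}
Assume $(\mathbf{A1})$ and $(\mathbf{A2})$, and let
\[
\delta_n^2:=D^{3/2}\frac{\sigma_n}{\sqrt n}+\frac{D^3}{n}.
\]
Then
\begin{equation}\label{eq:means}
\E\|\hth_H-\hth_{\hl}\|^2\le\E\int\|\hth_\lambda-\hth_{\hl}\|^2\dd H_n(\lambda)\le C\delta_n^2.
\end{equation}
If moreover $D\ge\log p$, then
\begin{equation}\label{eq:covs}
n\,\E\int\|V_\lambda-V_{\hl}\|^2\dd H_n(\lambda)\le C\delta_n(\sigma_n+\delta_n).
\end{equation}
\end{thm}

\begin{rmk}
For a single Gaussian prior, $n\|V_\lambda\|^2$ is exactly the variance of $\hth_\lambda$. Hence $\sigma_n^2$ is the natural scale for both \eqref{eq:means} and \eqref{eq:covs}. For bounded $K$, both bounds are $o(\sigma_n^2)$ when $n\sigma_n^2\gg D^3$. The bias of the estimators plays no role, and they need not even be consistent. The posterior $H_n$ need not concentrate either: the theorem says that it concentrates on values of $\lambda$ that lead to the same inference.
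\end{rmk}

\begin{rmk}
For bounded $K$, if either estimator has quadratic risk of larger order than $D^3/n$, then the ratio of the two risks tends to $1$, by \eqref{eq:means} and the triangle inequality. Risk bounds, with their constants, can therefore be transferred from one procedure to the other, and from one hyperprior to another. If the root mean squared error is of order $n^{-\beta/(2\beta+1)}$, the two estimators differ by at most $n^{-1/4-\beta/(4\beta+2)}$, up to logarithms.
\end{rmk}

\subsection{Predictive and posterior distributions}

Consider a future observation $Y\sim\mathrm N_p(\theta,I/k)$, which carries as much information as $k$ further data points. Let $Q_{\hl}$ and $Q_H$ be its predictive distributions under the EB and hierarchical posteriors. Let $W_2$ denote the quadratic Wasserstein distance.

\begin{cor}\label{cor:post}
Assume $(\mathbf{A1})$ and $(\mathbf{A2})$, with $K$, $D$ and $\log p$ bounded by a power of $\log n$. Suppose that $n\epsilon_n^2\ge n^a$ for some $a>0$.
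\begin{itemize}
\item[$(i)$] There is $b>0$ such that $\E\,\dtv(Q_{\hl},Q_H)\to0$ whenever $k\le\sqrt n\,\epsilon_n^{-1}(\log n)^{-b}$.
\item[$(ii)$] Suppose that the priors are Gaussian and that, for some fixed $q\in(0,1)$ and $A<\infty$, $\tr[(nV_\lambda)^q]\le A(1+n\tr V_\lambda)$ for all $\lambda$ and $n$. Then
\[
\E\,W_2^2(\Pi_{n,\hl},\Pi_{n,H})=o(\epsilon_n^2).
\]
\end{itemize}
\end{cor}

Contraction at rate $\epsilon_n$ gives the conclusion of $(i)$ only for $k\ll\epsilon_n^{-2}$, when both predictive distributions are close to the true law of $Y$. The range in $(i)$ is larger by the factor $\sqrt n\epsilon_n$, up to logarithms. The two statisticians thus keep agreeing with each other beyond the point where they can be guaranteed to agree with the truth.

\subsection{Examples}\label{sec:examples}

\begin{prop}\label{prop:check}
\begin{itemize}
\item[$(i)$] Every log-concave prior satisfies $(\mathbf{A1})$ with $K=4$.
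\item[$(ii)$] Let $\Gamma$ be a fixed centred Laplace or Gaussian distribution, $p\ge3$, and let the $\sqrt n\theta_j$ be i.i.d.\ from $(1-\lambda)\delta_0+\lambda\Gamma$, with $\lambda\in[1/p,1/2]$. Then $(\mathbf{A1})$ holds with $K=O((\log p)^{5/2})$.
\item[$(iii)$] Fix $c$ and $d$. Let $\Lambda$ be a box in $\R^d$ with sides at least $n^{-c}$, let $H$ have density at least $n^{-c}$, and let $p+\|\theta_0\|\le n^c$. If
\begin{equation}\label{eq:lip}
|F_\lambda(z)-F_\mu(z)|\le n^c\|\lambda-\mu\|(1+\|z\|^2)\qquad\text{for all }\lambda,\mu,z,
\end{equation}
then $(\mathbf{A2})$ holds with $D=O(\log n)$.
\end{itemize}
\end{prop}

It remains to check \eqref{eq:lip}. In each example, $p$ is at most a power of $n$.

\medskip\noindent{\bf Example 1: Gaussian process priors.}
If $\Pi(\cdot|\lambda)=\mathrm N_p(0,\mathsf C_\lambda)$, then
\[
2F_\lambda(z)=\|z\|^2-z'(I+n\mathsf C_\lambda)^{-1}z-\log\det(I+n\mathsf C_\lambda),
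\]
so that $|F_\lambda-F_\mu|\le n\|\mathsf C_\lambda-\mathsf C_\mu\|_\op(\|z\|^2+p)/2$. Hence \eqref{eq:lip} holds whenever $\mathsf C_\lambda$ is Lipschitz in $\lambda$ with a constant polynomial in $n$. Amplitude, length scales and smoothness may all be unknown, and the matrices $\mathsf C_\lambda$ need not commute.

For the priors $\theta_j\sim\mathrm N(0,\tau^2j^{-1-2\alpha})$, the eigenvalues of $nV_\lambda$ are
\begin{equation}\label{eq:eig}
\{1+(j/N)^{1+2\alpha}\}^{-1},\qquad j\le p,\qquad N:=(n\tau^2)^{1/(1+2\alpha)}.
\end{equation}
If $\alpha\ge\alpha_0>0$, the condition of Corollary~\ref{cor:post}$(ii)$ holds for any $q\in(1/(1+2\alpha_0),1)$, because both of its sides are of order $1+\min(N,p)$ or less, and the right side is of exactly that order.

\medskip\noindent{\bf Example 2: Non-conjugate log-concave priors.}
Let $\theta=\exp(\sum_i\lambda_iA_i)Z$, where $Z$ is symmetric and log-concave and the $A_i$ are commuting matrices with norms polynomial in $n$. This includes Besov--Laplace series priors with unknown scale and regularity, and any symmetric log-concave prior with unknown scale. The derivative $\partial F_\lambda(z)/\partial\lambda_i$ is the posterior expectation of $\langle z-t,A_it\rangle$, where $t=\sqrt n\theta$. The maps $\nabla F_\lambda(z)$ and $z-\nabla F_\lambda(z)$ vanish at $0$ and are $1$-Lipschitz, because $0\preceq\nabla^2F_\lambda\preceq I$. By the Cauchy--Schwarz inequality, the derivative is therefore at most $\|A_i\|_\op(\|z\|^2+p)$ in absolute value, which gives \eqref{eq:lip}.

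\medskip\noindent{\bf Example 3: Variable selection.}
For the priors in Proposition~\ref{prop:check}$(ii)$, $|\partial F_\lambda/\partial\lambda|\le p^2$, so \eqref{eq:lip} holds. This is the EB procedure of Johnstone and Silverman (2004), and an orthogonal version of the problem in which Scott and Berger (2010) found Bayes and EB to disagree. By Theorem~\ref{th:main}, the two posterior means merge as soon as $n\sigma_n^2$ exceeds a fixed power of $\log n$, whatever the number and the sizes of the signals.

\section{Frequentist strong merging and failure of merging}\label{sec:strong}

In infinite dimension, merging in total variation cannot be expected for a continuous hyperparameter. For the untruncated priors $\theta_j\sim\mathrm N(0,\tau^2j^{-1-2\alpha})$, the strong law of large numbers makes $\tau$ a function of $\theta$. If $H$ has no atoms, the EB and hierarchical posteriors are then mutually singular for every $n$. The situation is different when $\lambda$ ranges over a grid.

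\subsection{Case of a finite set of hyperparameters}

\begin{thm}\label{th:tv}
Let $\Lambda$ be finite, with $\min_\lambda H(\lambda)\ge e^{-D}$ and $D\ge1$, and assume $(\mathbf{A1})$. Put $d_{\lambda\mu}^2:=n\E\|\hth_\lambda-\hth_\mu\|^2$ and $s_{\lambda\mu}^2:=n^2\E\|V_\lambda-V_\mu\|^2$. Then
\[
\E\,\dtv(\Pi_{n,\hl},\Pi_{n,H})\le\E[1-H_n(\hl)]\le CD\sum_{\lambda\ne\mu}\frac{d_{\lambda\mu}+s_{\lambda\mu}}{d_{\lambda\mu}^2},
\]
where a term with $d_{\lambda\mu}=0$ is read as $\infty$. For Gaussian priors,
\begin{equation}\label{eq:tvgauss}
\sup_{\theta_0\in\R^p}\E\,\dtv(\Pi_{n,\hl},\Pi_{n,H})\le CD\sum_{\lambda\ne\mu}\frac1{n\|V_\lambda-V_\mu\|}.
\end{equation}
\end{thm}

\noindent{\bf Example 4: Rescaled Gaussian priors.}
Take $p=n$ and $\theta_j\sim\mathrm N(0,\tau^2j^{-1-2\alpha})$ with $\alpha>0$ fixed. This is the prior (T2) of Rousseau and Szab\'o (2017). Let $N$ in \eqref{eq:eig} range over the powers of $2$ in $[N_0,n]$, and let $H$ be uniform. For two grid values $N<N'$, the eigenvalues with $N'/2<j\le N'$ differ by at least a constant $c_\alpha>0$. The corresponding term in \eqref{eq:tvgauss} is thus at most $c_\alpha^{-1}(N'/2)^{-1/2}$. Summing over the pairs,
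\[
\sup_{\theta_0}\E\,\dtv(\Pi_{n,\hl},\Pi_{n,H})=O\big(N_0^{-1/2}\log\log n\big).
\]
With $N_0=\log n$, say, the two posteriors merge strongly, uniformly over all $\theta_0$.

\subsection{Cases where merging fails}

Let $e_1,\ldots,e_p$ be the coordinate vectors of $\R^p$.

\begin{prop}\label{prop:sharp}
Let $M\ge3$, $p=2M$ and $\theta_0=0$.
\begin{itemize}
\item[$(i)$] Let $a\ge(\log M)^{3/2}$ and $\Pi(\cdot|j)=\delta_{ae_j/\sqrt n}$ for $j\le2M$. Let $H(j)\propto1$ for $j\le M$ and $H(j)\propto1/M$ for $j>M$. Then $(\mathbf{A1})$ and $(\mathbf{A2})$ hold with $K=4$ and $D=3\log M$, and, for universal constants $c,c'>0$,
\[
\E\|\hth_H-\hth_{\hl}\|^2\ge c\,D^{3/2}a/n\ge c'\delta_n^2.
\]
\item[$(ii)$] Let $a=2b$, where $P(\xi_1>b)=1/M$. Let $\Pi(\cdot|1)$ and $\Pi(\cdot|2)$ be uniform on $\{ae_j/\sqrt n:j\le M\}$ and $\{ae_j/\sqrt n:j>M\}$, and let $H$ be uniform on $\{1,2\}$. Then $(\mathbf{A2})$ holds with $D=1$, but $\sqrt n\|\hth_H-\hth_{\hl}\|/a$ is bounded away from $0$ in probability as $M\to\infty$.
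\end{itemize}
\end{prop}

In both cases $\sigma_n\le a/\sqrt n$. Part $(i)$ shows that \eqref{eq:means} is sharp in $\sigma_n$ and in $D$. With $a=(\log M)^{3/2}$, the two estimators are as far from each other as from the truth, so the threshold $D^3$ cannot be lowered. Part $(ii)$ shows that $(\mathbf{A1})$ cannot be dropped. It is a version of Derrida's random energy model at low temperature, in which the log marginal likelihood has bounded fluctuations although its gradient is large. This is superconcentration in the sense of Chatterjee (2014).

\section{Extension to independent observations}\label{sec:iid}

Merging does not depend on Gaussian noise. Let $X_1,\ldots,X_n$, $n\ge2$, be i.i.d.\ from a law $P_0$ with density $p_0$, which need not belong to the model $\{p_\theta\}$. Let $\Lambda$ have $M$ elements, with $\min_\lambda H(\lambda)\ge e^{-D}$ and $D\ge1$. Ties in the definition of $\hl$ are broken by a fixed ordering of $\Lambda$. Write $r_\theta:=p_\theta/p_0$, and let $\|\cdot\|_0$ be the norm of $L^2(P_0)$.
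\begin{itemize}
\item[$(\mathbf{B1})$] There is $\kappa\ge1$ such that $\kappa^{-1}\le r_\theta\le\kappa$ for all $\theta$.
\item[$(\mathbf{B2})$] There is $K\ge1$ such that, for every $\lambda$, every sample and every continuous polynomial $\phi$ of degree at most two on $L^2(P_0)$,
\[
\Var_{\Pi_{n,\lambda}}\phi(r_\theta)\le\frac Kn\int\|\nabla\phi(r_\theta)\|_0^2\dd\Pi_{n,\lambda}(\theta).
\]
\end{itemize}
Let $\hat p_\lambda$ be the predictive density of $X_{n+1}$ under $\Pi_{n,\lambda}$, and now put
$\epsilon_n^2:=\E\int\|r_\theta-1\|_0^2\dd(\Pi_{n,\hl}+\Pi_{n,H})(\theta)$.

\begin{thm}\label{th:iid}
Under $(\mathbf{B1})$ and $(\mathbf{B2})$, with $C$ depending only on $\kappa$ and $K$,
\[
\E\sum_\lambda H_n(\lambda)\int\frac{(\hat p_\lambda-\hat p_{\hl})^2}{p_0}\le CD\Big(\sqrt M\,\frac{\epsilon_n}{\sqrt n}+\frac Mn\Big).
\]
\end{thm}

By convexity, the same bound holds for the squared distance between the EB and hierarchical predictive densities. It is $o(\epsilon_n^2)$ if $MD^2=o(n\epsilon_n^2)$, so polynomially large grids are allowed in nonparametric problems.

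\medskip\noindent{\bf Example 5: Log-density priors.}
On $[0,1]^d$, let $p_0$ be bounded away from $0$ and $\infty$, and let $p_f=e^f/\int e^f$. Let each prior be log-concave on a finite-dimensional space of functions with $\int f=0$, and supported in $\{\|f\|_\infty\le b\}$ for a fixed $b$. The dimensions are arbitrary. Gaussian and Laplace series priors conditioned on this convex set are examples. Then $(\mathbf{B1})$ holds. The second derivative of minus the log-likelihood in the direction $h$ is $n\Var_{p_f}(h)\ge ne^{-2b}\int h^2$. Since $f\mapsto p_f/p_0$ is Lipschitz in $L^2$ on this set, the Brascamp--Lieb inequality gives $(\mathbf{B2})$, with $K$ depending only on $b$ and the bounds on $p_0$.

\section{Final remarks}\label{sec:final}

The usual justification of EB, as an approximation to a hierarchical Bayes analysis, is correct in the nonparametric models considered here. It does not rely on the marginal likelihood having a sharp peak. It relies on each posterior depending stably on the data and on the hyperprior not being spread too thinly, and Proposition~\ref{prop:sharp} shows that neither requirement can be removed.

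Some questions remain. For i.i.d.\ observations we treat only finite $\Lambda$; a continuum would require an exponential inequality in place of the second-moment bound used in the proof. With a continuous hyperparameter, we obtain Wasserstein merging of the whole posterior only for Gaussian priors. We also make no claim on the frequentist coverage of credible sets.

\section{Appendix}

\subsection{Preliminaries}\label{app:prelim}

Fix a vector $c_0\in\R^p$, to be chosen later, and define the following functions of $\xi$:
\begin{gather*}
f_\lambda:=F_\lambda(\sqrt n\theta_0+\xi)-\langle c_0,\xi\rangle,\qquad g_\lambda:=\nabla f_\lambda=\sqrt n\hth_\lambda-c_0,\\
\Sigma_\lambda:=\nabla^2f_\lambda=nV_\lambda,\qquad S_\lambda:=\langle\xi,g_\lambda\rangle-\tr\Sigma_\lambda,\qquad\omega=1+\|\xi\|^2/p.
\end{gather*}
The linear term changes neither $\hl$ nor $H_n$. Each moment of $\omega$ is bounded uniformly in $p$. Also, $\|g_\lambda(\xi)\|\le\max_\mu\|g_\mu(0)\|+K\|\xi\|$, which justifies the integrations by parts below.

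We use two standard facts. First, let $v$ have bounded second and third derivatives, and let $c_k$ be the squared $L^2$-norm of its Hermite component of degree $k$. Then
\[
a_j(v):=\E\|\nabla^jv\|^2=\sum_kk(k-1)\cdots(k-j+1)c_k,\qquad j=1,2,3,
\]
and $\E(\langle\xi,\nabla v\rangle-\Delta v)^2=\sum_kk^2c_k$. Using the Cauchy--Schwarz inequality for the second relation, we get
\begin{equation}\label{eq:hermite}
\E(\langle\xi,\nabla v\rangle-\Delta v)^2=a_1(v)+a_2(v),\qquad a_2(v)^2\le a_1(v)\{a_2(v)+a_3(v)\}.
\end{equation}
Second, if $\psi\ge0$ is $L$-Lipschitz, then $\Var\psi\le L^2$, and Gaussian concentration (Boucheron, Lugosi and Massart, 2013, Theorem~5.6) gives
\begin{equation}\label{eq:conc}
P\big(|\psi-(\E\psi^2)^{1/2}|>L(1+\sqrt{2t})\big)\le2e^{-t},\qquad t>0.
\end{equation}
We call a jointly measurable family of nonnegative random variables $T_\lambda$ \emph{light} if $\E e^{T_\lambda/C}\le2$ for all $\lambda$.

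\begin{lem}\label{lem:one}
Assume $(\mathbf{A1})$ and let $\rho_\lambda^2:=\E\|g_\lambda\|^2$. Then $a_2(f_\lambda)+a_3(f_\lambda)\le C\rho_\lambda^2$, and there is a light family $T_\lambda$ such that
\begin{equation}\label{eq:one}
\rho_\lambda\le\|g_\lambda\|+\sqrt{T_\lambda},\qquad|S_\lambda|\le\|g_\lambda\|\sqrt{T_\lambda}+T_\lambda.
\end{equation}
\end{lem}

\begin{proof}
We drop the index $\lambda$. By $(\mathbf{A1})$, $a_3\le K^2a_2$. Then \eqref{eq:hermite} gives $a_2\le2K^2\rho^2$, and the first claim follows.

For $|s|\le1/(2K)$, the map $\xi\mapsto\xi-sg(\xi)$ is a diffeomorphism of $\R^p$, whose Jacobian matrix $I-s\Sigma$ has eigenvalues in $[1/2,3/2]$. We change variables in the Gaussian integral and use $\log(1+y)\ge y-y^2$ for $|y|\le1/2$:
\[
1=\E\big[\det(I-s\Sigma)\,e^{s\langle\xi,g\rangle-s^2\|g\|^2/2}\big]\ge\E\,e^{sS-s^2R},\qquad R:=\|g\|^2/2+\|\Sigma\|^2.
\]
Both $\|g\|$ and $\|\Sigma\|$ are $K$-Lipschitz. By \eqref{eq:conc} and the first claim, $R\le C\rho^2+T'$ with $T'$ light. Hence, for $|s|\le1/C$, the Cauchy--Schwarz and Jensen inequalities give
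\[
\E e^{sS}\le\big(\E e^{2sS-4s^2R}\big)^{1/2}\big(\E e^{4s^2R}\big)^{1/2}\le e^{Cs^2(\rho^2+1)}.
\]
By Chernoff's bound and \eqref{eq:conc}, for every $t\ge1$, with probability at least $1-4e^{-t}$,
\[
|S|\le C(\rho\sqrt t+t)\qquad\text{and}\qquad\rho\le\|g\|+C\sqrt t.
\]
Let $T$ be the smallest nonnegative number for which \eqref{eq:one} holds. Then $P(T>Ct)\le4e^{-t}$ for $t\ge1$, so $T$ is light.
\end{proof}

\begin{lem}\label{lem:select}
Let $T_\lambda$ be light. Let $\nu$ be a probability measure on $\Lambda$, depending measurably on $\xi$, with $\mathrm d\nu/\mathrm dH\le e^{A\omega}$ for some $A\ge1$. Then $\E[\omega^2\int T_\lambda\dd\nu]\le CA$. The same holds with $(\Lambda^2,H\otimes H)$ in place of $(\Lambda,H)$.
\end{lem}

\begin{proof}
Let $J:=\log\int e^{T_\lambda/C}\dd H$. Then $J\ge0$ and $\E e^J\le2$, so $\E J^2\le4$. By Jensen's inequality,
\[
\frac1C\int T_\lambda\dd\nu\le\int\log\frac{\mathrm d\nu}{\mathrm dH}\dd\nu+J\le A\omega+J.
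\]
Multiply by $\omega^2$ and take expectations.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Take $c_0$ to be $\sqrt n$ times the expectation of the estimator that attains the minimum in the definition of $\sigma_n$. Put $r_*:=\sqrt n\sigma_n$ and $\delta:=\sqrt n\delta_n$.

\medskip\noindent\emph{Step 1: a path from Bayes to EB.} For $\beta\ge1$, define
\[
\Psi:=\max_\lambda f_\lambda,\qquad G_\beta:=\frac1\beta\log\int e^{\beta f_\lambda}\dd H,\qquad \mathrm dw_\beta:=e^{\beta(f_\lambda-G_\beta)}\dd H,
\]
\[
\bar f_\beta:=\int f_\lambda\dd w_\beta,\qquad\bar g_\beta:=\int g_\lambda\dd w_\beta=\nabla G_\beta,\qquad U_\beta:=\int\|g_\lambda-\bar g_\beta\|^2\dd w_\beta.
\]
Thus $w_1=H_n$ and $\bar g_1=\sqrt n\hth_H-c_0$. Let $D_\beta:=D(1+\log\beta)$. Restricting the integral in $G_\beta$ to $B(\hl,1/\beta)$ and using $(\mathbf{A2})$, we obtain
\begin{equation}\label{eq:gap}
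0\le\beta(\Psi-G_\beta)\le\omega+D_\beta\le2D_\beta\,\omega,\qquad\frac{\mathrm dw_\beta}{\mathrm dH}\le e^{2D_\beta\omega}.
\end{equation}
The functions $G_\beta$ and $\Psi$ are convex, and $G_\beta\to\Psi$ pointwise as $\beta\to\infty$. At every point where $\Psi$ is differentiable, hence almost surely, $\nabla G_\beta\to\nabla\Psi$ (Rockafellar, 1970, Theorem~24.5). At such a point $\nabla\Psi=g_{\hl}$, because $f_{\hl}$ touches $\Psi$ from below. Therefore
\begin{equation}\label{eq:limit}
\bar g_\beta\to g_{\hl}\qquad\text{almost surely.}
\end{equation}
Finally, let $r^2:=\sup_{\beta\ge1}\E\int\|g_\lambda\|^2\dd w_\beta$, which is finite.

\medskip\noindent\emph{Step 2: the spread of the estimators under $w_\beta$.} Differentiating $G_\beta$ twice,
\[
\Delta G_\beta-\langle\xi,\nabla G_\beta\rangle=\beta U_\beta-\int S_\lambda\dd w_\beta.
\]
Two Gaussian integrations by parts and the convexity of $G_\beta$ give
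\[
\E\big[\omega(\Delta G_\beta-\langle\xi,\nabla G_\beta\rangle)\big]=-\frac2p\E\langle\xi,\nabla G_\beta\rangle=-\frac2p\E\Delta G_\beta\le0.
\]
Hence $\beta\,\E[\omega U_\beta]\le\E[\omega\int|S_\lambda|\dd w_\beta]$. We insert \eqref{eq:one}, use the Cauchy--Schwarz inequality, and apply Lemma~\ref{lem:select} with \eqref{eq:gap}. This yields
\begin{equation}\label{eq:spread}
\beta\,\E[\omega U_\beta]\le r\Big(\E\Big[\omega^2\!\int T_\lambda\dd w_\beta\Big]\Big)^{1/2}+\E\Big[\omega\!\int T_\lambda\dd w_\beta\Big]\le C\big(r\sqrt{D_\beta}+D_\beta\big).
\end{equation}

\medskip\noindent\emph{Step 3: the length of the path.} We have $\partial_\beta\bar f_\beta=\Var_{w_\beta}(f_\lambda)$ and $\partial_\beta\bar g_\beta=\Cov_{w_\beta}(f_\lambda,g_\lambda)$, so that
\[
\|\partial_\beta\bar g_\beta\|^2\le U_\beta\,\partial_\beta\bar f_\beta.
\]
Moreover $G_\beta\le\bar f_\beta\le\Psi$, since $\beta(\bar f_\beta-G_\beta)$ is the Kullback--Leibler divergence of $w_\beta$ from $H$. For $b=2^k$, $k\ge0$, and $\beta\in[b,2b]$, the Cauchy--Schwarz inequality and \eqref{eq:gap} give
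\[
\|\bar g_\beta-\bar g_b\|^2\le(\bar f_{2b}-\bar f_b)\int_b^{2b}U_s\dd s\le\frac{2D_b}{b}\int_b^{2b}\omega U_s\dd s.
\]
Put $\gamma^2:=D^{3/2}r+D^2$. As $D_{2b}\le(k+2)D$, it follows from \eqref{eq:spread} that
\[
\E\|\bar g_\beta-\bar g_b\|^2\le C2^{-k}(k+2)^2\gamma^2.
\]
The square roots of these bounds are summable in $k$. By the triangle inequality in $L^2$, and by \eqref{eq:limit} and Fatou's lemma for the second bound,
\begin{equation}\label{eq:path}
\sup_{\beta\ge1}\E\|\bar g_\beta-\bar g_1\|^2\le C\gamma^2,\qquad\E\|g_{\hl}-\bar g_1\|^2\le C\gamma^2,\qquad\sup_{\beta\ge1}\E U_\beta\le C\gamma^2.
\end{equation}
The last bound comes from \eqref{eq:spread}.

\medskip\noindent\emph{Step 4: elimination of $r$.} One of $\E\|\bar g_1\|^2$ and $\E\|g_{\hl}\|^2$ equals $r_*^2$, and $\int\|g_\lambda\|^2\dd w_\beta=\|\bar g_\beta\|^2+U_\beta$. So \eqref{eq:path} implies
\[
r\le r_*+C\gamma\le r_*+r/2+CD^{3/2}.
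\]
Thus $r\le2r_*+CD^{3/2}$ and $\gamma^2\le C\delta^2$. Since
$\int\|g_\lambda-g_{\hl}\|^2\dd w_1=U_1+\|\bar g_1-g_{\hl}\|^2$,
the second inequality in \eqref{eq:means} follows from \eqref{eq:path}. The first is Jensen's inequality.

\medskip\noindent\emph{Step 5: covariances.} For fixed $\lambda$ and $\mu$, let $v:=f_\lambda-f_\mu$. By \eqref{eq:hermite} and Lemma~\ref{lem:one},
\[
a_2(v)\le C\,a_1(v)^{1/2}(\rho_\lambda+\rho_\mu).
\]
The functions $\|\nabla v\|$ and $\|\nabla^2v\|$ are $2K$-Lipschitz. By \eqref{eq:conc} and \eqref{eq:one}, there is therefore a light family $T_{\lambda\mu}$ such that
\begin{equation}\label{eq:pair}
\|\Sigma_\lambda-\Sigma_\mu\|^2\le C\big(\|g_\lambda-g_\mu\|+\sqrt{T_{\lambda\mu}}\big)\big(\|g_\lambda\|+\|g_\mu\|+\sqrt{T_{\lambda\mu}}\big).
\end{equation}
We cannot put $\mu=\hl$ in Lemma~\ref{lem:select}, so we use a nearby random point. Let $\eta:=p^{-3/2}$, and let $\nu$ be $H$ conditioned on $B(\hl,\eta)$. Since $\log p\le D$, we have $\mathrm d\nu/\mathrm dH\le e^{3D^2}$.

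Suppose that $\mu\in B(\mu',\eta)$, and let $q:=f_\mu-f_{\mu'}$, so that $|q|\le\eta\omega$. For a unit vector $u$ and $0<h\le1$, we have $\omega(\xi\pm hu)\le3\omega(\xi)$. Taylor's formula and $(\mathbf{A1})$ then give
\[
|\partial_uq|\le4\eta\omega+K,\qquad|\partial_u^2q|\le8\eta\omega/h^2+Kh.
\]
Choose $h=p^{-1/2}$ and use $\|\nabla^2q\|\le\sqrt p\,\|\nabla^2q\|_\op$. With $\mu'=\hl$, we get
\begin{equation}\label{eq:near}
\|g_\mu-g_{\hl}\|+\|\Sigma_\mu-\Sigma_{\hl}\|\le C\omega\qquad\text{for }\mu\in B(\hl,\eta).
\end{equation}
Now integrate \eqref{eq:pair} with respect to $w_1\otimes\nu$ and take expectations. By Lemma~\ref{lem:select}, the mean of $T_{\lambda\mu}$ is at most $CD^2\le C\delta^2$. By Step 4 and \eqref{eq:near}, the mean of $\|g_\lambda-g_\mu\|^2$ is at most $C\delta^2$, and that of $\|g_\lambda\|^2+\|g_\mu\|^2$ is at most $C(r_*+\delta)^2$. The Cauchy--Schwarz inequality and \eqref{eq:near} give
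\[
\E\int\|\Sigma_\lambda-\Sigma_{\hl}\|^2\dd w_1\le C\delta(r_*+\delta),
\]
which is \eqref{eq:covs}.\qed

\subsection{Proof of Corollary~\ref{cor:post}}

Assumption $(\mathbf{A2})$ remains true if $D$ is increased, so we may take $D\ge\log p$. Then $C\delta_n^2\le(\log n)^{b'}\epsilon_n/\sqrt n$ for some $b'$ and all large $n$. Given $X$, draw $\lambda$ from $H_n$. Since $\dtv$ and $W_2^2$ are convex, it suffices to compare the procedures with hyperparameters $\lambda$ and $\hl$. Note that $\E(\tr V_\lambda+\tr V_{\hl})\le\epsilon_n^2$.

$(i)$ Fix the data and a value $\mu$ of the hyperparameter, and let $\bar\theta:=\theta-\hth_\mu$. By $(\mathbf{A1})$ and Taylor's formula for $F_\mu$,
\[
\int e^{\langle h,\bar\theta\rangle}\dd\Pi_{n,\mu}\le e^{K\|h\|^2/(2n)}\qquad\text{for all }h\in\R^p.
\]
Let $L$ be the density of the predictive law $Q_\mu$ with respect to $\mathrm N_\mu:=\mathrm N_p(\hth_\mu,I/k)$. For $t>1$, let $L'\le L$ be the part of this mixture that comes from the set $\mathcal E:=\{\|\bar\theta\|^2\le t\tr V_\mu\}$. By Markov's inequality, $\int L'\dd\mathrm N_\mu\ge1-1/t$. Moreover,
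\[
\int L'^2\dd\mathrm N_\mu=\iint_{\mathcal E\times\mathcal E}e^{k\langle\bar\theta,\bar\theta'\rangle}\dd\Pi_{n,\mu}(\theta)\dd\Pi_{n,\mu}(\theta')\le e^{t\zeta},\qquad\zeta:=\frac{Kk^2\tr V_\mu}{2n}.
\]
Therefore
\[
2\dtv(Q_\mu,\mathrm N_\mu)\le1/t+(e^{t\zeta}-1+2/t)^{1/2}.
\]
If $b$ is large, then $\zeta\to0$ in probability for both $\mu=\lambda$ and $\mu=\hl$. Letting $n\to\infty$ and then $t\to\infty$, we get $\dtv(Q_\mu,\mathrm N_\mu)\to0$ in probability in both cases. Finally, $\dtv(\mathrm N_\lambda,\mathrm N_{\hl})\le\sqrt k\|\hth_\lambda-\hth_{\hl}\|$, which tends to $0$ in probability by \eqref{eq:means}. Bounded convergence completes the proof.

$(ii)$ Coupling the two Gaussian posteriors through the same standard normal vector,
\[
nW_2^2(\Pi_{n,\lambda},\Pi_{n,\hl})\le n\|\hth_\lambda-\hth_{\hl}\|^2+\|\Sigma_\lambda^{1/2}-\Sigma_{\hl}^{1/2}\|^2.
\]
For $x,y\ge0$ and $s>0$,
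\[
(\sqrt x-\sqrt y)^2\le(x-y)^2/s+s^{1-q}(x^q+y^q),
\]
as is seen by distinguishing whether $\max(x,y)>s$. Apply this to the eigenvalues $x_i$ of $\Sigma_\lambda$ and $y_j$ of $\Sigma_{\hl}$, and sum with weights $\langle u_i,u_j'\rangle^2$, where $(u_i)$ and $(u_j')$ are the corresponding orthonormal eigenbases. We obtain
\[
\|\Sigma_\lambda^{1/2}-\Sigma_{\hl}^{1/2}\|^2\le\|\Sigma_\lambda-\Sigma_{\hl}\|^2/s+As^{1-q}(2+\tr\Sigma_\lambda+\tr\Sigma_{\hl}).
\]
Since $\delta_n=o(\epsilon_n)$, Theorem~\ref{th:main} gives $\limsup_n\epsilon_n^{-2}\,\E W_2^2\le As^{1-q}$. Let $s\to0$.\qed

\subsection{Proof of Proposition~\ref{prop:check}}

$(i)$ The posterior law of $t=\sqrt n\theta$ is a log-concave measure multiplied by $e^{-\|t\|^2/2}$. By the inequality of Brascamp and Lieb (1976), applied on the affine hull of its support, it satisfies $\Var\phi(t)\le E\|\nabla\phi(t)\|^2$. In particular, $\Sigma:=\nabla^2F_\lambda\preceq I$.

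Let $\bar t$ be the centred vector. The tensor $\nabla^3F_\lambda$ has entries $\gamma_{ijk}=E[\bar t_i\bar t_j\bar t_k]$. For a vector $u$ and a symmetric matrix $A$,
\begin{equation}\label{eq:third}
\Big(\sum_{i,j,k}\gamma_{ijk}u_iA_{jk}\Big)^2=\Cov(\langle u,\bar t\rangle,\bar t'A\bar t)^2\le u'\Sigma u\cdot4\tr(A\Sigma A).
\end{equation}
Hence $\|\partial_u\Sigma\|\le2$ for unit $u$. Next, work in an eigenbasis of $\Sigma$, with eigenvalues $x_1\ge\cdots\ge x_p$. Fix $i$, and apply \eqref{eq:third} with $u=e_i$ and $A_{jk}=\gamma_{ijk}\mathbf 1\{j,k\ge i\}$. This gives $\|A\|^4\le4x_i^2\|A\|^2$. By the symmetry of the tensor,
\[
\|\nabla^3F_\lambda\|^2\le3\sum_i\sum_{j,k\ge i}\gamma_{ijk}^2\le12\|\Sigma\|^2.
\]

$(ii)$ Here constants depend only on $\Gamma$. We have $F_\lambda(z)=\sum_j\varphi(z_j)$, where
\[
\varphi=\log(1-\lambda+\lambda e^f),\qquad f(y):=\log\int e^{yt-t^2/2}\dd\Gamma(t).
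\]
By the proof of $(i)$, $f''\le1$ and $|f'''|\le2f''$. Also $f''\ge c>0$, because $f''$ is positive, continuous and has positive limits at $\pm\infty$. As $f$ is even and convex with $f''\le1$, we have $f'^2\le2\{f-f(0)\}$.

Put $\ell:=f+\log\{\lambda/(1-\lambda)\}$, $\pi:=e^\ell/(1+e^\ell)$ and $L:=\log p-f(0)\ge1$. Then $f'^2\le2(\ell_++L)$ and $1-\pi\le e^{-\ell_+}$. Hence $(1-\pi)|f'|^i\lesssim L^{i/2}$ for $i\le3$. Now
\begin{align*}
\varphi''&=\pi f''+\pi(1-\pi)f'^2,\\
\varphi'''&=\pi f'''+3\pi(1-\pi)f'f''+\pi(1-\pi)(1-2\pi)f'^3.
\end{align*}
So $c\pi\le\varphi''\lesssim L$ and $|\varphi'''|\lesssim L^{3/2}\pi\lesssim L^{3/2}\varphi''$. The tensors $\nabla^2F_\lambda$ and $\nabla^3F_\lambda$ are diagonal, and $(\mathbf{A1})$ follows with $K\lesssim L^{5/2}$.

$(iii)$ We have $1+\|z\|^2\le(1+2n\|\theta_0\|^2+2p)\,\omega(z)$. By \eqref{eq:lip}, there is $c'$ such that $B(\lambda,\eta)$ contains a cube of side $\eta n^{-c'}$ included in $\Lambda$. Its $H$-measure is at least $\eta^dn^{-c-c'd}$.\qed

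\subsection{Proof of Theorem~\ref{th:tv}}

The first inequality holds because $\Pi_{n,H}$ is a mixture that gives weight $H_n(\hl)$ to $\Pi_{n,\hl}$. Let $\psi$ be the odd function with $\psi'(y)=\min(1,e^{D-|y|})$, so that $|\psi|\le D+1$. For $\mu\ne\hl$ we have $H_n(\mu)\le\psi'(f_{\hl}-f_\mu)$. Hence
\[
1-H_n(\hl)\le\sum_{\lambda\ne\mu}\psi'(f_\lambda-f_\mu).
\]
Fix a pair, and write $v=f_\lambda-f_\mu$, $d=d_{\lambda\mu}$ and $s=s_{\lambda\mu}$. Integration by parts and \eqref{eq:hermite} give
\[
\E[\psi'(v)\|\nabla v\|^2]=\E[\psi(v)(\langle\xi,\nabla v\rangle-\Delta v)]\le(D+1)(d+s).
\]
The function $\|\nabla v\|$ is $K$-Lipschitz and has second moment $d^2$. So $\E(\|\nabla v\|-d)^2\le2K^2$, and
\[
P(\|\nabla v\|<d/2)\le\min(1,8K^2/d^2)\le3K/d.
\]
Therefore $\E\psi'(v)\le4(D+1)(d+s)/d^2+3K/d$, which proves the first claim.

For Gaussian priors, $\nabla v$ is affine in $\xi$, with matrix $n(V_\lambda-V_\mu)$ free of $\theta_0$. Thus $d\ge s=n\|V_\lambda-V_\mu\|$, and \eqref{eq:tvgauss} follows.\qed

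\subsection{Proof of Proposition~\ref{prop:sharp}}

Let $Y_1:=\max_{j\le M}\xi_j$ and $Y_2:=\max_{j>M}\xi_j$, and let $b$ be as in part $(ii)$. Recall that $b\sim\sqrt{2\log M}$, that $b(Y_i-b)$ converges to the Gumbel law, and that $M\phi(b)/b\to1$, where $\phi$ is the standard normal density.

$(i)$ Point masses are log-concave, and $\min_jH(j)=1/\{M(M+1)\}\ge M^{-3}$. So the assumptions hold. The marginal likelihood of $j$ is proportional to $e^{a\xi_j}$.

On the event $0<Y_2-Y_1\le(\log M)/a$, we have $\hl>M$, and the best index in the first block has posterior weight at least $H_n(\hl)$. Hence $H_n(\hl)\le1/2$. Looking at coordinate $\hl$, we get $\sqrt n\|\hth_H-\hth_{\hl}\|\ge a/2$ on this event.

By the Gumbel limit, there is an interval of length $O(1/\sqrt{\log M})$ that contains $Y_1$ with probability at least $1/2$. Divide it into $m=O(a/(\log M)^{3/2})$ pieces of length at most $(\log M)/a$. By the Cauchy--Schwarz inequality, $Y_1$ and $Y_2$ fall in the same piece with probability at least $1/(4m)$. By symmetry, the above event has probability at least $1/(8m)$. This proves the first inequality. The second follows from $\sqrt n\sigma_n\le a$ and $D^{3/2}\le3^{3/2}a$.

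$(ii)$ Let $Z_i$ be the sum of $e^{a(\xi_j-b)}$ over the $i$th block. The $j$th coordinate of $\sqrt n\hth_H$ is $ae^{a(\xi_j-b)}/(Z_1+Z_2)$, whereas $\hth_{\hl}$ vanishes on one of the blocks. Hence
\[
\frac{\sqrt n\|\hth_H-\hth_{\hl}\|}{a}\ge\frac{\min_ie^{2b(Y_i-b)}}{Z_1+Z_2}.
\]
The numerator is bounded away from $0$ in probability. For any fixed $t$,
\[
\E\big[Z_1\mathbf 1\{b(Y_1-b)\le t\}\big]\le M\int_{-\infty}^{t/b}e^{2by}\phi(b+y)\dd y\le\frac{M\phi(b)}be^t\to e^t.
\]
So $Z_1$ and $Z_2$ are bounded in probability.\qed

\subsection{Proof of Theorem~\ref{th:iid}}

In this proof, $C$ and $c>0$ depend only on $\kappa$ and $K$. We replace Gaussian integration by parts with the resampling of one observation. Let
\[
f_\lambda:=\log\int\prod_{i=1}^nr_\theta(X_i)\dd\Pi(\theta|\lambda),\qquad S_\lambda:=\sum_{i=1}^n(f_\lambda-\E_if_\lambda),
\]
where $\E_i$ integrates out $X_i$. Under the posterior $\Pi_{k,\lambda}$ based on $X_1,\ldots,X_k$, let $q_{k,\lambda}$ be the mean of $r_\theta$ and $\Gamma_{k,\lambda}(x,y)$ its covariance kernel. Thus $q_{n,\lambda}=\hat p_\lambda/p_0$. Put
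\[
R_{k,\lambda}:=n\int\|r_\theta-1\|_0^2\dd\Pi_{k,\lambda},\qquad t_\lambda:=1+\E R_{n,\lambda}.
\]

\medskip\noindent\emph{Step 1: second moments for a fixed $\lambda$.} We drop the index $\lambda$. For $k\in\{n-2,n-1\}$, the density of $\Pi_k$ with respect to $\Pi_n$ lies in $[\kappa^{-4},\kappa^4]$. So $R_k\le\kappa^4R_n$, and $(\mathbf{B2})$ holds for $\Pi_k$ with $\kappa^8K$ in place of $K$. In particular, $\|\Gamma_k\|_\op\le C/n$ as an operator on $L^2(P_0)$. Since $\|q_k-1\|_0^2+\tr\Gamma_k=R_k/n$,
\begin{equation}\label{eq:iid1}
n\E\|q_k-1\|_0^2+n^2\,\E\iint\Gamma_k^2\dd P_0\dd P_0\le Ct.
\end{equation}
We claim that each of the three variables
\begin{equation}\label{eq:three}
S,\qquad n\|q_n-q_{n-1}\|_0,\qquad R_n-\E R_n
\end{equation}
has second moment at most $Ct$.

For the first, the operators $d_i:=I-\E_i$ are commuting orthogonal projections. By symmetry,
\[
\E S^2=n\E(d_nf)^2+n(n-1)\E(d_{n-1}d_nf)^2.
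\]
By Bayes' rule, $d_nf=d_n\log q_{n-1}(X_n)$ and
\[
d_{n-1}d_nf=d_{n-1}d_n\log\Big\{1+\frac{\Gamma_{n-2}(X_{n-1},X_n)}{q_{n-2}(X_{n-1})\,q_{n-2}(X_n)}\Big\}.
\]
The arguments of both logarithms are at least $\kappa^{-2}$. So the logarithms are bounded in absolute value by $C|q_{n-1}(X_n)-1|$ and $C|\Gamma_{n-2}(X_{n-1},X_n)|$, and \eqref{eq:iid1} applies.

For the second, use $q_n-q_{n-1}=\Gamma_{n-1}(\cdot,X_n)/q_{n-1}(X_n)$ and \eqref{eq:iid1}.

For the third, let $Z:=\|r_\theta-1\|_0^2$. With covariances and variances taken under $\Pi_{n-1}$,
\[
R_n-R_{n-1}=n\Cov(Z,r_\theta(X_n))/q_{n-1}(X_n).
\]
By duality in $L^2(P_0)$ and $(\mathbf{B2})$,
\[
\int\Cov(Z,r_\theta(x))^2\dd P_0(x)\le\|\Gamma_{n-1}\|_\op\Var Z\le CR_{n-1}/n^3.
\]
The Efron--Stein inequality gives $\Var R_n\le n\E(R_n-R_{n-1})^2\le Ct$. The claim is proved.

\medskip\noindent\emph{Step 2: selection.} Let $w_\lambda:=H_n(\lambda)$, $\nu_\lambda:=w_\lambda+\mathbf 1\{\lambda=\hl\}$ and $\bar t:=\E\sum_\lambda\nu_\lambda t_\lambda$. If $\E Y_\lambda^2\le Ct_\lambda$ for all $\lambda$, the Cauchy--Schwarz inequality gives
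\[
\E\sum_\lambda\nu_\lambda|Y_\lambda|\le\Big(2\bar t\sum_\lambda\E Y_\lambda^2/t_\lambda\Big)^{1/2}\le C\sqrt{M\bar t}.
\]
Applied to the third variable in \eqref{eq:three}, this gives $\bar t\le2+n\epsilon_n^2+C\sqrt{M\bar t}$, so that $\bar t\le C(n\epsilon_n^2+M)$. Put $\chi:=\{M(n\epsilon_n^2+M)\}^{1/2}$. Applying the same bound to the other two variables, and using $\|q_{n,\lambda}-q_{n-1,\lambda}\|_0\le\kappa$, we get
\begin{equation}\label{eq:iid2}
\E\sum_\lambda\nu_\lambda|S_\lambda|\le C\chi,\qquad n\,\E\sum_\lambda\nu_\lambda\|q_{n,\lambda}-q_{n-1,\lambda}\|_0^2\le C\chi.
\end{equation}

\medskip\noindent\emph{Step 3: resampling.} A prime denotes evaluation at the sample in which $X_n$ is replaced by an independent copy $X_n'$. The quantities $\hl$ and $w_\lambda$ always refer to the original sample. Let
\[
\Delta_\lambda:=f_\lambda'-f_\lambda=\log q_{n-1,\lambda}(X_n')-\log q_{n-1,\lambda}(X_n),\qquad\bar\Delta:=\sum_\lambda w_\lambda\Delta_\lambda.
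\]
Note that $|\Delta_\lambda|\le2\log\kappa$. For any bounded symmetric function $\zeta$ of the sample,
\begin{equation}\label{eq:iid3}
n\E[\zeta\Delta_\lambda]=-\E[\zeta S_\lambda].
\end{equation}
Let $\Psi:=\max_\lambda f_\lambda$, $G:=\log\sum_\lambda H(\lambda)e^{f_\lambda}$ and $u:=\Psi-G\in[0,D]$. Define
\[
\alpha_1:=\Psi'-\Psi-\Delta_{\hl},\qquad\alpha_2:=G'-G-\bar\Delta=\log\sum_\lambda w_\lambda e^{\Delta_\lambda-\bar\Delta}.
\]
Both variables lie in $[0,4\log\kappa]$. Since the $\Delta_\lambda$ are bounded, $\alpha_2\ge c\sum_\lambda w_\lambda(\Delta_\lambda-\bar\Delta)^2$. As $\E\Psi'=\E\Psi$ and $\E G'=\E G$, it follows from \eqref{eq:iid3} and \eqref{eq:iid2} that
\[
n\E\alpha_1=\E S_{\hl}\le C\chi,\qquad n\E\alpha_2=\E\sum_\lambda w_\lambda S_\lambda\le C\chi.
\]
Next, $u'-u=\Delta_{\hl}-\bar\Delta+\alpha_1-\alpha_2$, and the two samples are exchangeable. By \eqref{eq:iid3},
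\begin{align*}
\frac n2\E(u'-u)^2&=-n\E[u(u'-u)]\\
&=\E\Big[u\Big(S_{\hl}-\sum_\lambda w_\lambda S_\lambda\Big)\Big]+n\E[u(\alpha_2-\alpha_1)]\le CD\chi.
\end{align*}
Using $\alpha_i^2\le C\alpha_i$, we conclude that
\[
n\E\sum_\lambda w_\lambda(\Delta_\lambda-\Delta_{\hl})^2\le Cn\E\big[(u'-u)^2+\alpha_1+\alpha_2\big]\le CD\chi.
\]

\medskip\noindent\emph{Step 4: conclusion.} Write $q=q_{n-1,\lambda}$ and $\tilde q=q_{n-1,\hl}$. Given the original sample, the expectation of $(\Delta_\lambda-\Delta_{\hl})^2$ is at least $\Var_{P_0}\log(q/\tilde q)$. Let $m:=\int\log(q/\tilde q)\dd P_0$. By $(\mathbf{B1})$,
\[
\|q-e^m\tilde q\|_0^2\le C\Var_{P_0}\log(q/\tilde q).
\]
Both $q$ and $\tilde q$ have $P_0$-integral $1$, so $|1-e^m|\le\|q-e^m\tilde q\|_0$. Hence $\|q-\tilde q\|_0^2\le C\Var_{P_0}\log(q/\tilde q)$. By Step 3,
\[
n\E\sum_\lambda w_\lambda\|q_{n-1,\lambda}-q_{n-1,\hl}\|_0^2\le CD\chi.
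\]
The second bound in \eqref{eq:iid2} allows us to replace $q_{n-1,\cdot}$ by $q_{n,\cdot}$. Since $\chi\le\sqrt{Mn}\,\epsilon_n+M$, the theorem follows.\qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bellec, P. C. and Zhang, C.-H. (2021). Second-order Stein: SURE for SURE and other applications in high-dimensional inference. \emph{Ann. Statist.} 49.

Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.

Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{J. Funct. Anal.} 22.

Chatterjee, S. (2014). \emph{Superconcentration and Related Topics}. Springer.

Chen, Y. (2021). An almost constant lower bound of the isoperimetric coefficient in the KLS conjecture. \emph{Geom. Funct. Anal.} 31.

Donnet, S., Rivoirard, V., Rousseau, J. and Scricciolo, C. (2018). Posterior concentration rates for empirical Bayes procedures with applications to Dirichlet process mixtures. \emph{Bernoulli} 24.

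Favaro, S. and Fortini, S. (2026). Merging of Bayes and quasi-Bayes empirical Bayes procedures for Poisson compound decisions. arXiv:2607.02340.

Ignatiadis, N. and Kankanala, S. (2026). Compound decisions and empirical Bayes via Bayesian nonparametrics. arXiv:2602.20115.

Johnstone, I. M. and Silverman, B. W. (2004). Needles and straw in haystacks: empirical Bayes estimates of possibly sparse sequences. \emph{Ann. Statist.} 32.

Kass, R. E. and Steffey, D. (1989). Approximate Bayesian inference in conditionally independent hierarchical models. \emph{J. Amer. Statist. Assoc.} 84.

Klartag, B. and Lehec, J. (2022). Bourgain's slicing problem and KLS isoperimetry up to polylog. \emph{Geom. Funct. Anal.} 32.

Knapik, B., Szab\'o, B., van der Vaart, A. and van Zanten, H. (2016). Bayes procedures for adaptive inference in inverse problems for the white noise model. \emph{Probab. Theory Related Fields} 164.

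Leung, G. and Barron, A. (2006). Information theory and mixing least-squares regressions. \emph{IEEE Trans. Inform. Theory} 52.

MacKay, D. (1999). Comparison of approximate methods for handling hyperparameters. \emph{Neural Comput.} 11.

Oelrich, O., Ding, S., Magnusson, M., Vehtari, A. and Villani, M. (2020). When are Bayesian model probabilities overconfident? arXiv:2003.04026.

Petrone, S., Rousseau, J. and Scricciolo, C. (2014). Bayes and empirical Bayes: do they merge? \emph{Biometrika} 101. arXiv:1204.1470.

Ramer, R. (1974). On nonlinear transformations of Gaussian measures. \emph{J. Funct. Anal.} 15.

Rizzelli, S., Rousseau, J. and Petrone, S. (2024). Empirical Bayes in Bayesian learning: understanding a common practice. arXiv:2402.19036.

Rockafellar, R. T. (1970). \emph{Convex Analysis}. Princeton University Press.

Rousseau, J. and Szab\'o, B. (2017). Asymptotic behaviour of the empirical Bayes posteriors associated to maximum marginal likelihood estimator. \emph{Ann. Statist.} 45.

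Scott, J. G. and Berger, J. O. (2010). Bayes and empirical-Bayes multiplicity adjustment in the variable-selection problem. \emph{Ann. Statist.} 38.

Szab\'o, B., van der Vaart, A. and van Zanten, H. (2013). Empirical Bayes scaling of Gaussian priors in the white noise model. \emph{Electron. J. Stat.} 7.

Tibshirani, R. J. and Rosset, S. (2019). Excess optimism: how biased is the apparent error of an estimator tuned by SURE? \emph{J. Amer. Statist. Assoc.} 114.

Yang, Z. and Zhu, T. (2018). Bayesian selection of misspecified models is overconfident and may cause spurious posterior probabilities for phylogenetic trees. \emph{Proc. Natl. Acad. Sci. USA} 115.

Zhang, F. and Gao, C. (2020). Convergence rates of empirical Bayes posterior distributions: a variational perspective. arXiv:2009.03969.

\endgroup
\end{document}
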